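# On the Computation of Smooth Selections and Nonnegative Interpolants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a set of $N$ points in $\mathbf R^n$, and let $f$ be a nonnegative function on $E$. We show that, for all $m$ and $n$, a nonnegative $C^m$-extension of $f$ whose norm is within a constant factor of the least possible can be computed in $O(N\log N)$ expected operations. We prove the same for $C^m$-selections of convex set-valued mappings, with the constraints satisfied exactly. The first result was known for $m=2$, and the second only after a dilation of the sets. Both proofs rest on the fact that, on suitable trees, a bounded number of balanced refinements takes a set-valued mapping into its core.

## 1. Introduction.

Fix positive integers $m,n,d$. We norm the spaces $C^m(\mathbf R^n,\mathbf R^d)$ and $C^{m-1,1}(\mathbf R^n,\mathbf R^d)$ by
$$\|F\|=\max_{|\alpha|\le m}\|\partial^\alpha F\|_{L_\infty},$$
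and write $J_xF$ for the Taylor polynomial of $F$ at $x$ of degree $m-1$. Throughout, $E\subset\mathbf R^n$ is a set of $N\ge2$ points.

**Problem 1.1.** (A) Given non-empty closed convex sets $K(x)\subset\mathbf R^d$, $x\in E$, compute $F\in C^m(\mathbf R^n,\mathbf R^d)$ with $F(x)\in K(x)$ on $E$.

(B) Given $f:E\to[0,\infty)$, compute $F\in C^m(\mathbf R^n)$ with $F=f$ on $E$ and $F\ge0$ on all of $\mathbf R^n$.

In both cases $\|F\|$ should be within a constant factor of the least possible.

As in Fefferman and Klartag [12], to *compute* $F$ means to build a data structure of size $O(N)$ which returns $J_yF$ for any $y\in\mathbf R^n$ in $O(\log N)$ operations. For interpolation without constraints, they do this in $O(N\log N)$ operations. The hope of extending their algorithm to Problem 1.1 was one of the motivations of [9, 10], where the following Finiteness Principle was obtained.

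**Theorem 1.2.** (Fefferman, Israel, Luli [9]) *There are $k^\#$ and $C^\#$, depending only on $m,n,d$, with the following property. Let $K(y)\subset\mathbf R^d$, $y\in\mathbf R^n$, be closed convex sets. Suppose that the conditions $F(y)\in K(y)$ at any $k^\#$ or fewer points are met by some $F\in C^{m-1,1}$ with $\|F\|\le M$. Then all these conditions are met by some $F\in C^{m-1,1}$ with $\|F\|\le C^\#M$.*

For $m=2$, an $O(N\log N)$ algorithm for (B) was found by Jiang and Luli [15] in the plane, and by Fefferman, Jiang and Luli [11] in every dimension. We know of no nearly linear algorithm for $m\ge3$. For (A), the closest result is the following one.

**Theorem 1.3.** (Fefferman, Guillén Pegueroles [8], combined with [12]) *Fix a sufficiently small $\tau>0$. Let $K(x)$, $x\in E$, be polytopes given by a bounded number of inequalities. Suppose that a number $M$ is given for which (A) has a solution of norm at most $M$. Then in $O(N\log N)$ operations one can compute $F\in C^m$ such that $\|F\|\le CM$ and*
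$$F(x)\in K(x)+\tau\,(K(x)-K(x)),\qquad x\in E .$$

The constant in the running time depends on $\tau$, so one cannot let $\tau\to0$.

We work with the idealized computer of [12], which performs exact arithmetic, comparisons, integer parts, logarithms and powers of $2$. We also allow random choices. *Our algorithms are always correct; only their running time is random.* In the *algebraic model*, finding the real roots of a polynomial of bounded degree also counts as one operation. This is a natural model for (B), because nonnegativity is not a polyhedral condition on a jet.

Here are our main results.

**Theorem 1.4.** *Let each $K(x)$ be a non-empty polyhedron, possibly unbounded, given by at most $b$ inequalities. In $CN\log N$ expected operations one can compute a solution $F$ of (A) such that $\|F\|\le C\|\widetilde F\|$ for every solution $\widetilde F$. Here $C=C(m,n,d,b)$.*

*In the algebraic model the same is true for closed convex semialgebraic sets given by formulas of size at most $b$.*

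**Theorem 1.5.** *In the algebraic model one can compute, in $CN\log N$ expected operations, a solution $F$ of (B) such that $\|F\|\le C\|\widetilde F\|$ for every solution $\widetilde F$. Here $C=C(m,n)$.*

Our starting point is the method of Shvartsman [16]. He showed that, for plane convex sets and for line segments, two *balanced refinements* turn a set-valued mapping into a *core*, which carries a Lipschitz selection. We need a one-sided version of these notions, for norms which vary from point to point.

In a rooted tree, $y\succeq x$ means that $y$ is $x$ or a descendant of $x$, and $\pi y$ is the parent of $y$.

**Definition 1.6.** Let $\mathcal P$ be a $D$-dimensional vector space. A *contracting tree* is a finite rooted tree with a convex body $B_y=-B_y\subset\mathcal P$ at each non-root vertex $y$, such that $B_y\subset\frac23B_{\pi y}$ whenever $\pi y$ is not the root.

Put $B_{xx}=\{0\}$. If $y\succ x$, put $B_{xy}=3B_{x'}$, where $x'$ is the child of $x$ on the way to $y$. Let $\Gamma$ assign a compact convex subset of $\mathcal P$ to each vertex. Its *balanced refinements* are $\Gamma^{[0]}=\Gamma$ and
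$$\Gamma^{[\ell+1]}(x)=\bigcap_{y\succeq x}\big[\Gamma^{[\ell]}(y)+B_{xy}\big].\tag{1.1}$$
The *$\gamma$-core* of $\Gamma$ at $x$ consists of the values $g(x)$ of all mappings $g$ on $\{y:y\succeq x\}$ such that
$$g(y)\in\Gamma(y)\ \text{ for } y\succeq x,\qquad g(y)-g(\pi y)\in\gamma B_y\ \text{ for } y\succ x .$$

**Theorem 1.7.** *Let $L=2D+2$. There is $\gamma=\gamma(D)\ge1$ such that, on every contracting tree, $\Gamma^{[L]}(x)$ lies in the $\gamma$-core of $\Gamma$ at $x$.*

We prove this in Section 3. Since $L$ is bounded, one can optimize *exactly* over $\Gamma^{[L]}(x)$ by nested convex programming in bounded dimension (Section 4). This is where we depart from [8, 12], which approximate the analogous refinements of sets of jets.

In Sections 5 and 6 we use this to locate, up to a bounded dilation, the set of jets at each $x\in E$ of nearly optimal solutions. In Section 7 we move each constraint inwards by a small fraction of this set. The problem remains solvable, and the margin absorbs the error in Theorem 1.3.

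**Remark 1.8.** Theorem 1.7 does not say that $\Gamma^{[L]}$ is itself Lipschitz, and it has no bearing on the conjecture stated in [16]. We do not know whether randomization can be removed from Theorems 1.4 and 1.5.

## 2. Convex sets and Whitney fields.

The letter $C$ denotes constants depending only on $m,n,d,b$, and "bounded" refers to such constants. On $\mathbf R^n$ we write $\|\cdot\|$ for the uniform norm and $|\cdot|$ for the Euclidean one. Distances in $\mathbf R^n$ and $\mathbf R^d$ are measured in the uniform norm. Except in Section 3, $\mathcal P$ is the space of $\mathbf R^d$-valued polynomials of degree less than $m$, and $D=\dim\mathcal P$.

**2.1 Convex sets.** We call a closed convex set in a space of bounded dimension *simple* if it is given by a bounded number of linear inequalities. In the algebraic model we allow any first order formula of bounded size. The lexicographically least point of a compact simple set can be found in $O(1)$ operations. In the algebraic model one can also find, in $O(1)$ operations, a point of any non-empty set given by such a formula; see [3].

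Put $\Delta A=A-A$. If $A\subset\mathcal P$ is compact and convex with centroid $c$, then $c-A\subset D(A-c)$. Hence
$$c+\tfrac1{D+1}\Delta A\subset A.\tag{2.1}$$

A *$\lambda$-window* of $A$ is a polytope $W$, given by a bounded number of inequalities, such that
$$A\subset W\qquad\text{and}\qquad\Delta W\subset\lambda\,\Delta A .$$

The next lemma is standard; cf. [2].

**Lemma 2.1.** *Let $A$ be a non-empty compact convex set in a space of dimension at most $D$, and let $0<\tau\le1$. Using $C\tau^{-D}$ maximizations of linear functionals over $A$, and as many further operations, one can find:*

*(i) a $C$-window of $A$ given by at most $2D$ inequalities;*

*(ii) a set $V\subset A$ of at most $C\tau^{-D}$ points, and a polytope $U$ given by at most $C\tau^{-D}$ inequalities, with $A\subset U\subset\operatorname{conv}V+\tau\Delta A$.*

*Proof.* Given $u_1,\dots,u_{i-1}$, look in a basis of their annihilator for a functional $\xi_i$ which is not constant on $A$. Scale it so that its oscillation on $A$ is $1$, and let $u_i\in\Delta A$ satisfy $\xi_i(u_i)=1$.

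When the process stops, the $\xi_i$ are coordinates on the affine hull of $A$, and $A$ lies in a unit cube $\Pi$. The matrix $(\xi_i(u_j))$ is triangular, with unit diagonal and entries in $[-1,1]$. Therefore $\Delta\Pi\subset C\Delta A$, which gives (i).

In these coordinates take an $\eta$-net of directions. Let $V$ consist of a maximizer for each of them, and let $U$ be cut from $\Pi$ by the corresponding supporting half-spaces. The support functions of $U$ and $V$ agree on the net, so they differ by at most $C\eta$ in every direction. Taking $\eta=\tau/C$ gives (ii). ∎

We use Clarkson's reweighting algorithm in the following form.

**Theorem 2.2.** ([6]; see also [14]) *Let $Z\subset\mathbf R^p$ be compact and convex, and let $\nu\ge2$ closed convex sets be given. The lexicographically least point of $Z$ common to all these sets can be found, or shown not to exist, in an expected number $O(p\log\nu)$ of iterations. An iteration solves the same problem for $O(p^2)$ of the sets, tests the resulting point against every set, and uses $O_p(\nu)$ further operations.*

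**2.2 Whitney fields.** We treat (A) and (B) together. In case (B) we put $d=1$ and $K(x)=\{f(x)\}$. Let
$$B(x,r)=\{P\in\mathcal P:\|\partial^\alpha P(x)\|\le r^{m-|\alpha|}\ \text{ for }|\alpha|<m\}.$$
For $x\in E$ let $\Gamma(x,M)$ consist of all $P\in MB(x,1)$ with $P(x)\in K(x)$. In case (B) we require in addition that
$$P(y)+M|y-x|^m\ge0\qquad\text{for all }y\in\mathbf R^n .$$
The set $\widehat\Gamma(x)=\{(P,M):M\ge0,\ P\in\Gamma(x,M)\}$ is simple, and $\Gamma(x,M)$ increases with $M$.

An *$M$-field* on $S\subset E$ is a family $P_x\in\Gamma(x,M)$, $x\in S$, such that
$$P_x-P_y\in MB(x,\|x-y\|)\qquad\text{for all }x,y\in S.$$
Let $\mu(S)$ be the least $M$ for which there is such a field. Let $G_S(x,M)$ be the set of values at $x$ of all $M$-fields on $S$. We write $\mu=\mu(E)$ and $G=G_E$.

A convex combination of fields is a field, whose constant is the same combination of the constants. Let $t\ge1$. Combining a $tM$-field, with weight $1/(2t)$, and a fixed $\mu$-field, we get
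$$\Delta G(x,tM)\subset2t\,\Delta G(x,M)\qquad\text{if }M\ge2\mu.\tag{2.2}$$

Let $\delta$ be the minimum of $1$ and the least distance between points of $E$. It can be found in $O(N\log N)$ operations. Put
$$M_-=\max_{x\in E}\operatorname{dist}(0,K(x)),\qquad M_+=2M_-\delta^{-m}.$$
Then $M_-\le\mu\le M_+$; for the upper bound use constant polynomials. If $M_-=0$ we take $F=0$, so we assume that $M_->0$.

The following is Whitney's construction, adapted to nonnegative functions as in [10].

**Lemma 2.3.** *(i) The jets of a $C^{m-1,1}$ solution of norm at most $M$ form a $CM$-field on $E$.*

*(ii) For every $M$-field on $S$ there is $F\in C^{m-1,1}$ with $\|F\|\le CM$ and $J_xF=P_x$ on $S$. In case (B), $F\ge0$.*

*(iii) From an $M$-field on $E$ one can compute a $C^m$ solution of norm at most $CM$ in $CN\log N$ operations.*

*Proof.* Part (i) is Taylor's theorem. Let $\eta=0$ in (ii), and let $\eta=\delta$, $S=E$ in (iii). In case (B) with $m\ge2$ put
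$$\kappa(u)=|u|^2(|u|^2+\eta^2)^{m/2-1}\ \ge\ |u|^m .$$
Otherwise put $\kappa=0$. Fix a compactly supported piecewise polynomial $C^m$ function $\chi\ge0$ which equals $1$ near $0$. The functions
$$F_x(y)=\chi(y-x)\big(P_x(y)+M\kappa(y-x)\big),\qquad x\in S,$$
have norms at most $CM$. They are nonnegative in case (B).

Let $Q$ be a dyadic cube with center $c_Q$ and side $l_Q$. The deterministic data structure of [1], built in $O(N\log N)$ operations, returns in $O(\log N)$ operations a point $x_Q\in S$ with $\|x_Q-c_Q\|\le2\operatorname{dist}(c_Q,S)$. Retain $Q$ if $4l_Q\le\|x_Q-c_Q\|\le40l_Q$.

Let $r=\operatorname{dist}(y,S)>0$. A cube containing $y$ with $r/16<l_Q\le r/8$ is retained. Conversely, $r/41\le l_Q\le r$ for each retained $Q$ with $y\in2Q$. Normalizing standard bumps, we get a partition of unity $\theta_Q\ge0$ on $\mathbf R^n\setminus S$, supported in the cubes $2Q$, with $|\partial^\alpha\theta_Q(y)|\le Cr^{-|\alpha|}$.

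Put $F=\sum\theta_QF_{x_Q}$. Near $x\in S$ this equals $F_x$, which defines $F$ on $S$. If distinct points $x,x'\in S$ are within $41r$ of $y$, then $\eta\le82r$, and
$$\|\partial^\alpha(F_x-F_{x'})(y)\|\le CM\min(r,1)^{m-|\alpha|},\qquad|\alpha|\le m.$$
The identity $F=F_x+\sum\theta_Q(F_{x_Q}-F_x)$ now gives $\|F\|\le CM$. To evaluate $J_yF$ one has to inspect only a bounded number of cubes. ∎

**Lemma 2.4.** *There are bounded $k$ and $\gamma_0$ with the following properties.*

*(i) $\mu\le\gamma_0\mu(S)$ for some $S\subset E$ with $\#S\le k$.*

*(ii) Let $x\in E$, $M\ge2\mu$ and $t\ge1$. There is $S\subset E$ with $x\in S$ and $\#S\le k$ such that*
$$\Delta G_S(x,tM)\subset Ct\,\Delta G(x,M).$$

*Proof.* For $y\notin E$ put $K(y)=\mathbf R^d$ in case (A) and $K(y)=[0,\infty)$ in case (B). Then (i) follows from Theorem 1.2 and Lemma 2.3.

For (ii), let $A$ be the intersection of the sets $G_S(x,tM)$ over all $S\ni x$ with $\#S\le k^\#+1$. It contains $G(x,tM)\ne\emptyset$. Let $P\in A$. By Lemma 2.3(ii), Theorem 1.2 applies to the sets
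$$\{z\in K(y):\|z-P(y)\|\le CtM|y-x|^m\}.$$
It gives a solution of norm at most $CtM$ whose jet at $x$ is $P$. Thus $A\subset G(x,CtM)$, and $\Delta A\subset Ct\,\Delta G(x,M)$ by (2.2).

Let $\Pi$ be the window of $A$ from Lemma 2.1(i). For each of its inequalities, the complementary open half-space misses $A$. By Helly's theorem, it misses the intersection of at most $D+1$ of the sets $G_S(x,tM)$. The union $S$ of all the sets so chosen satisfies $G_S(x,tM)\subset\Pi$. ∎

## 3. Balanced refinements on a contracting tree.

This section contains the proof of Theorem 1.7. The induction on the dimension of a disc is modelled on the inductions over labels in [7, 13].

Give the root a body so large that $B_y\subset\frac23B_{\pi y}$ holds for all non-root $y$. Let $|\cdot|_x$ be the norm with unit ball $B_x$. An *$a$-disc* at $x$ is a closed $|\cdot|_x$-ball in an $a$-dimensional affine subspace. The theorem is the case $a=0$ of the following statement.

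**Claim 3.1.** *For $0\le a\le D$ there are $R_a$ and $\gamma_a$, depending only on $D$, with the following property. Let $\ell=2(D-a+1)$. If $\Gamma^{[\ell]}(x)$ contains an $a$-disc at $x$ with radius $R_a$ and center $P$, then $P$ lies in the $\gamma_a$-core of $\Gamma$ at $x$.*

*Proof.* We use descending induction on $a$. Put $R_{D+1}=\gamma_{D+1}=1$ and
$$r=8R_{a+1},\qquad R=100D(r+6),\qquad R_a=D^2R,\qquad\gamma_a=\max(\gamma_{a+1},r+3).$$

Let $\Sigma\subset\mathbf R^a$ be a regular simplex circumscribed about the Euclidean unit ball. It lies in the ball of radius $a$. (For $a=0$ it is a point.) By John's theorem there is an affine map $\varphi:\mathbf R^a\to\mathcal P$ such that
$$\varphi(0)=P,\qquad\varphi(\Sigma)\subset\Gamma^{[\ell]}(x),\qquad|\varphi(t)-\varphi(t')|_x\ge R|t-t'|.$$
Apply (1.1) at the vertices of $\Sigma$. Since $B_{xy}\subset2B_x$, we get affine maps $\varphi_y$, $y\succeq x$, with $\varphi_x=\varphi$ and
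$$\varphi_y(\Sigma)\subset\Gamma^{[\ell-1]}(y),\qquad|\varphi_y-\varphi|_x\le2\ \text{ on }\Sigma.$$

We construct $g$ downwards, starting from $g(x)=\varphi_x(0)$. Suppose that $g(y)=\varphi_y(t_y)$ with $t_y\in\Sigma$, and that $|g(w)-g(\pi w)|_w\le r+3$ for $x\prec w\preceq y$. Then $|g(y)-P|_x\le2(r+3)$, so that
$$|t_y|\le(2r+8)/R\le1/(50D).\tag{3.1}$$

Let $z$ be a child of $y$. Another use of (1.1) gives an affine map $\psi$ with
$$\psi(\Sigma)\subset\Gamma^{[\ell-2]}(z),\qquad|\psi-\varphi_y|_z\le3\ \text{ on }\Sigma.$$
On $\Sigma$ we have $|\psi-\varphi|_x\le4$ and $|\psi-\varphi_z|_x\le6$. In particular,
$$|\psi(t)-\psi(t')|_z\ge|\psi(t)-\psi(t')|_x\ge\tfrac R2|t-t'|\qquad\text{for all }t,t'\in\mathbf R^a.\tag{3.2}$$

For each vertex $e$ of $\Sigma'=\Sigma/(4D)$, let $\psi(e^*)$ be a point of $\psi(\mathbf R^a)$ nearest to $\varphi_z(e)$ in the norm $|\cdot|_z$. Let $d_e$ be the distance between these points. Then $|e|\le\frac14$ and, by (3.2),
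$$|e^*-e|\le2(d_e+6)/R.\tag{3.3}$$

*Case 1: $d_e\le r$ for every $e$.* Let $\sigma$ be the affine map with $\sigma(e)=e^*$. By (3.1) and (3.3), the map $t\mapsto t_y+t-\sigma(t)$ sends $\Sigma'$ into the ball of radius $1/(25D)$, which lies in $\Sigma'$. So it has a fixed point $t_z\in\Sigma'$, and $\sigma(t_z)=t_y$.

Put $g(z)=\varphi_z(t_z)$. Since $|\varphi_z-\psi\circ\sigma|_z\le r$ on $\Sigma'$, we have $|g(z)-g(y)|_z\le r+3$. The construction continues from $z$.

*Case 2: $d_e>r$ for some $e$.* Then $a<D$. Put $u=(\varphi_z(e)-\psi(e^*))/d_e$. Let $|t|\le\frac14$, $0\le s\le r/4$ and $\theta=s/d_e$. Then $\theta\le\frac14$, and $|\theta e^*|\le\frac14$ by (3.3). Therefore
$$\psi(t)+su=\theta\varphi_z(e)+(1-\theta)\,\psi\Big(\frac{t-\theta e^*}{1-\theta}\Big)\in\Gamma^{[\ell-2]}(z).\tag{3.4}$$

Suppose that a vector $H$ is parallel to $\psi(\mathbf R^a)$ and that $|H+s'u|_z\le r/8$. By the choice of $e^*$ we have $|s'|\le r/8$, and so $|H|_z\le r/4$. Hence (3.1), (3.2) and (3.4) show that $\Gamma^{[\ell-2]}(z)$ contains an $(a+1)$-disc at $z$ with radius $r/8=R_{a+1}$ and center
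$$P'=\psi(t_y)+\tfrac r8u.$$
Moreover, $|P'-g(y)|_z\le r+3$. We put $g(z)=P'$ and define $g$ on all descendants of $z$ by the induction hypothesis.

The resulting mapping $g$ is as required. This proves the claim and Theorem 1.7. ∎

## 4. Computing with balanced refinements.

Let $T$ be a contracting tree whose bodies are simple polytopes. At each vertex let a simple set $\widehat\Gamma(x)\subset\mathcal P\times[0,\infty)$ be given, whose sections $\Gamma(x,M)$ are compact and increase with $M$. Let $h\ge2$ be an upper bound for the height of $T$ and for $\log_2\#T$. Put $N_x=\#\{y:y\succeq x\}$. Then
$$\sum_{y\succeq x}N_y\le(h+1)N_x.\tag{4.1}$$

An *$M$-selection* is a mapping $g$ on $T$ with $g(x)\in\Gamma(x,M)$ for all $x$ and $g(y)-g(\pi y)\in MB_y$ for all non-root $y$. Let $\mu(T)$ be the least $M$ for which one exists, and let $G_T(x,M)$ be the set of their values at $x$. Inclusion (2.2) holds for $G_T$ and $\mu(T)$, with the same proof.

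Let $\Gamma^{[\ell]}(\cdot,M)$ be the refinements of $\Gamma(\cdot,M)$ with respect to the bodies $MB_y$. Let $\widehat\Gamma^{[\ell]}(x)$ be the closed convex set with sections $\Gamma^{[\ell]}(x,M)$. The sum of the bodies along the path from $x$ down to $y$ lies in $B_{xy}$. Hence every $M$-selection satisfies $g(x)\in\Gamma^{[\ell]}(x,M)$ for all $\ell$. We also put
$$H_y(M)=\Gamma^{[L]}(y,M)+MB_y .$$

**Lemma 4.1.** *The set $\{(P,M):P\in H_y(M)\}$ is an intersection of at most $(2\#T)^C$ simple sets.*

*Proof.* Let $A_i$ be finitely many convex subsets of $\mathcal P$, and let $B$ be convex. Helly's theorem, applied to the $A_i$ and $P-B$, gives
$$\Big(\bigcap_iA_i\Big)+B=\bigcap_{\#I\le D+1}\Big[\Big(\bigcap_{i\in I}A_i\Big)+B\Big].$$
(The plane version of this formula is used in [16].) Apply it $L+1$ times. ∎

A *program of order $\ell$* asks for the lexicographically least point $z$ of a compact simple set $Z$, subject to a bounded number of conditions
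$$(P_i(z),M_i(z))\in\widehat\Gamma^{[\ell]}(x_i),$$
where $P_i$ and $M_i$ are affine. Its *size* is $\nu=1+\sum_iN_{x_i}$. Membership tests and linear maximizations are special cases.

**Lemma 4.2.** *A program of order $\ell\le L$ and size $\nu$ can be solved, or shown infeasible, in $Ch^{2\ell}\nu$ expected operations.*

*Proof.* This is clear for $\ell=0$. Let $\ell\ge1$. We may include the inequalities $M_i\ge0$ in $Z$. By (1.1) the conditions are equivalent to the following ones, indexed by the pairs $(i,y)$ with $y\succeq x_i$:
$$\text{there is }P'\text{ with }\ (P',M_i(z))\in\widehat\Gamma^{[\ell-1]}(y)\ \text{ and }\ P_i(z)-P'\in M_i(z)B_{x_iy}.$$
Each of these defines a closed convex set of points $z$. We apply Theorem 2.2, which takes $O(h)$ expected iterations.

Regard the polynomials $P'$ as new variables, placed after $z$. The problem for a bounded number of pairs is then a program of order $\ell-1$ and size at most $C\nu$. The test for the pair $(i,y)$ is a program of order $\ell-1$ and size $1+N_y$. By induction and (4.1), an iteration costs $Ch^{2\ell-1}\nu$ in expectation, whatever happened before it.

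The recursion has depth at most $L$, so all dimensions and descriptions remain bounded. ∎

**Proposition 4.3.** *There are bounded $\lambda_0$ and $c\ge2L+1$ with the following property. Given $M>0$ with $M\ge2\mu(T)$, one can find $\lambda_0$-windows of all the sets $G_T(y,M)$ in $Ch^c\,\#T$ expected operations.*

*Proof.* Let $\gamma$ be as in Theorem 1.7. Put $\lambda=4\gamma$ and $\tau=1/(2\lambda h)$. Going down the tree, define
$$A(y)=\Gamma^{[L]}(y,M)\cap\big(U(\pi y)+MB_y\big),$$
where the second set is omitted at the root. Then use Lemma 2.1 to find a $C$-window of $A(y)$ and a polytope $U(y)$ with
$$A(y)\subset U(y)\subset A(y)+\tau\Delta A(y).$$
By induction $G_T(y,M)\subset A(y)$; in particular $A(y)\ne\emptyset$.

Each vertex needs $Ch^D$ maximizations. Each of them is a problem in the pair $(P,P')$, with $P-P'\in MB_y$, one condition $P\in\Gamma^{[L]}(y,M)$ and $Ch^D$ linear conditions on $P'$. Theorem 2.2, Lemma 4.2 and (4.1) give the required running time.

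It remains to prove that
$$\Delta A(y)\subset\lambda\,\Delta G_T(y,M).\tag{4.2}$$
Let $x_0,\dots,x_j=y$ be the path from the root, and assume (4.2) at $x_0,\dots,x_{j-1}$. Let $P_j\in A(y)$. Going up the path we find $P_i\in A(x_i)$ and $e_i\in\tau\Delta A(x_i)$ with
$$P_{i+1}-P_i\in e_i+MB_{x_{i+1}},\qquad0\le i<j.$$
By our assumption, $e_i=\tau\lambda\,(g_i^+(x_i)-g_i^-(x_i))$ for some $M$-selections $g_i^\pm$.

Use Theorem 1.7 to continue each $P_i$ to the branches which leave the path at $x_i$. This gives a mapping $g$ with $g(x_i)=P_i$. It satisfies all the conditions for a $\gamma M$-selection, except on the edges of the path.

Let $g_i$ equal $g_i^-$ on $\{w:w\succeq x_{i+1}\}$ and $g_i^+$ elsewhere. It satisfies all the conditions for an $M$-selection except on one edge, where
$$g_i(x_{i+1})-g_i(x_i)\in-e_i/(\tau\lambda)+MB_{x_{i+1}}.$$
Put $s=j\tau\lambda\le\frac12$. In the convex combination
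$$\frac1{1+s}\Big(g+\tau\lambda\sum_{i<j}g_i\Big)$$
the errors $e_i$ cancel, so it is a $\gamma M$-selection. Evaluating it at $y$, we get
$$P_j\in(1+s)\,G_T(y,\gamma M)-s\,G_T(y,M).$$
Hence $\Delta A(y)\subset2\Delta G_T(y,\gamma M)$, and (4.2) follows from (2.2). ∎

## 5. Trees spanning a finite subset of $\mathbf R^n$.

We return to the sets $\Gamma(x,M)$ of Section 2. Let $k$ be as in Lemma 2.4, let $c$ be as in Proposition 4.3, and put $\Lambda=\log_2N$. We may assume that $N$ exceeds a suitable constant. Indeed, for bounded $N$ the fields form a simple set, and Proposition 6.1 below follows at once from Lemma 2.1.

**Lemma 5.1.** *In $CN\log N$ operations one can construct a bounded number of contracting trees, with vertex set $E$ and height at most $\Lambda$, which have the following properties.*

*(a) Every $M$-field on $E$ is an $M$-selection of each tree.*

*(b) For each $S\subset E$ with $\#S\le k$, one of the trees is* faithful *to $S$. This means that every $M$-selection of a subtree containing the root and $S$ restricts to a $\gamma_1M$-field on $S$. Here $\gamma_1$ is a bounded constant.*

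*(c) For each tree there is $s\le\Lambda^C$ such that the tree consists of a* trunk *and of* twigs *attached to the trunk. The trunk is a subtree containing the root, with at most $2N/(s\Lambda^{2c+1})$ vertices. Each twig has at most $s$ vertices and height at most $\log_2s$.*

*Proof.* We combine the shifted grids of Chan [5] with the list scanning technique of Callahan and Kosaraju [4].

*STEP 1.* Fix an odd $q>nk^2$ and a power of two $R\ge2q\operatorname{diam}E$. Consider the $q$ systems of half-open dyadic cubes with origins $(jR/q)(1,\dots,1)$, $0\le j<q$.

Given $x\ne y$ in $E$, let $r_0$ be the power of two in $(q\|x-y\|,2q\|x-y\|]$. Since $q$ is odd, the numbers $jR/q$ run modulo $r_0$ through all multiples of $r_0/q$. So, in each coordinate, at most one system separates $x$ from $y$ at scale $r_0$. Consequently, for each $S$ with $\#S\le k$, there is a system in which no pair $x,y\in S$ is separated at a scale greater than $2q\|x-y\|$.

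*STEP 2.* Fix a system. We build a tree with edge lengths on a set $A$ recursively, beginning with $A=E$. Put $A'=A$, and repeat the following while $\#A'>1$.

Let $r$ be the power of two with $r<\operatorname{diam}A'\le2r$. Choose a hyperplane of the grid of side $r$ which separates $A'$, and remove from $A'$ the side with fewer points. Split the removed set into *pieces* by the cubes of this grid, and give these pieces the label $2r$.

The last remaining point is the root. We build a tree on each piece, and join its root $y$ to the root of $A$ by an edge whose length $r_y$ is the label of the piece. Then
$$N_y\le N_{\pi y}/2,\qquad r_y\le r_{\pi y}/2,\qquad\|z-\pi y\|\le r_y\ \text{ for all }z\succeq y,\tag{5.1}$$
the second inequality being omitted if $\pi y$ is the root.

Keep $A'$ in $n$ linked lists sorted by the coordinates. By scanning a list from both ends, we remove the smaller side at a cost proportional to its size. One more pass distributes the sorted lists among the pieces. The work on $A$ is thus $O(\#A)$, and the total is $O(N\log N)$.

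Suppose that $x$ and $y$ are first separated at a step with parameter $r$. Then they lie in different cubes of side $r$, and their distance in the tree is at most $8r$. So, for the system chosen in Step 1, tree distances on $S$ are at most $16q\|x-y\|$.

*STEP 3.* From each of these trees we make $k^2$ new ones, one for each $s=\Lambda^{(2c+1)j}$, $1\le j\le k^2$. Call a vertex $x$ *small* if $N_x\le s$, *big* if $N_x>s\Lambda^{2c+1}$, and *medium* otherwise. The root is big.

For every vertex $z$ with a medium parent, let $u$ be the highest medium ancestor of $z$. Reattach $z$ to $\pi u$ by an edge of length $r_u$. By (5.1), the new tree still satisfies
$$\|y-\pi y\|\le r_y\le r_{\pi y}/2,\tag{5.2}$$
and its height has not increased.

The big vertices form the trunk. Each twig is either a single medium vertex, or a small vertex with all its descendants. By (5.1), vertices with $t<N_x\le2t$ have disjoint sets of descendants, so there are at most $N/t$ of them. Summing over $t=2^is\Lambda^{2c+1}$, $i\ge0$, gives (c).

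For different $j$ the medium vertices are different. So for some $j$ no pair of points of $S$ has a medium lowest common ancestor. If that ancestor is small, the path between the two points is unchanged. If it is big, the edges leaving it towards the two points keep their lengths, and by (5.2) the distance at most doubles. Thus tree distances on $S$ are now at most $32q\|x-y\|$.

*STEP 4.* Put $B_y=B(y,4nr_y)$. Then (a) follows from (5.2). For $P\in B_y$, Taylor's formula gives
$$\|\partial^\alpha P(\pi y)\|\le e^{1/4}(4nr_y)^{m-|\alpha|},\qquad|\alpha|<m.$$
Since $e^{1/4}/2<2/3$, the tree is contracting.

If the edge from $z$ to $\pi z$ lies on a path of length $\rho$ starting at $x$, then $B_z\subset C(r_z/\rho)B(x,\rho)$, again by Taylor's formula. Summing along the path gives (b). ∎

## 6. Windows for the jets of nearly optimal solutions.

Applied directly to these trees, Proposition 4.3 would cost $N\Lambda^c$ operations. We apply it instead to single twigs, and to the trunk together with a few twigs. The device of sampling constraints and then adding all violated ones is due to Clarkson [6].

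**Proposition 6.1.** *In $CN\log N$ expected operations one can find a number $M$ with $2\mu\le M\le C\mu$, and $C$-windows of all the sets $G(x,M)$, $x\in E$.*

*Proof.* We process each tree of Lemma 5.1 separately. A twig is named by its root $y$. The set $H_y(M)$ depends only on that twig and its attaching edge.

We maintain a family $\mathcal R$ of twigs, and write $T$ for the union of the trunk and these twigs. Initially each twig is put in $\mathcal R$ independently with probability $\Lambda^{-c}$.

*STEP 1. Rounds.* Put $\tau=1/(2k(D+1)\lambda_0)$. A *round* with a positive parameter $M\ge2\mu(T)$ consists of three operations.

1. For each trunk vertex $v$, find a $\lambda_0$-window $W(v)$ of $G_T(v,M)$ by Proposition 4.3.
2. Put $A(v)=W(v)\cap\bigcap\{H_y(M):y\in\mathcal R,\ \pi y=v\}$. This set contains $G_T(v,M)$. By Lemma 2.1, find a set $V(v)\subset A(v)$ of bounded cardinality with $A(v)\subset\operatorname{conv}V(v)+\tau\Delta A(v)$.
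3. Call a twig $y$ *violated* if $V(\pi y)\not\subset H_y(M)$. At the end of the round, add all violated twigs to $\mathcal R$.

Let $\#S\le k$. Call a round *clean* for $S$ if no twig meeting $S$ is violated. Twigs in $\mathcal R$ are never violated. Hence *among any $k+1$ rounds at least one is clean for $S$.*

Consider such a round. Let $T'$ be the union of $T$ and the twigs meeting $S$. We claim that
$$\begin{gathered}\text{there is an $M$-selection $\bar g$ of $T$ such that, for every $M$-selection $g$ of $T$,}\\ \text{the mapping $(g+\bar g)/2$ extends to a $\gamma M$-selection of $T'$.}\end{gathered}\tag{6.1}$$

Let $v_1,\dots,v_k$ be trunk vertices, not necessarily distinct, which include the points of attachment of the twigs meeting $S$. For each $i$ take an $M$-selection of $T$ whose value at $v_i$ is the centroid of $G_T(v_i,M)$. Let $\bar g$ be the average of these selections.

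Let $v=v_i$ and $P=(g(v)+\bar g(v))/2$. By (2.1) and the choice of $\tau$,
$$P+\tau\Delta A(v)\subset G_T(v,M)\subset\operatorname{conv}V(v)+\tau\Delta A(v).$$
Comparing support functions, we get $P\in\operatorname{conv}V(v)$. So $P\in H_y(M)$ for each twig $y$ which is attached at $v$ and meets $S$. Theorem 1.7 provides the extension to such a twig, and (6.1) follows.

*STEP 2. The number $M$.* Perform $k+1$ rounds. Before each of them, use Lemma 4.2 to find the least $t\in[M_-,M_+]$ for which $\Gamma^{[L]}(\cdot,t)$, computed in $T$, is non-empty at the root. By Lemma 5.1(a) we have $t\le\mu$, and by Theorem 1.7 we have $\mu(T)\le\gamma t$. Use $2\gamma t$ as the parameter of the round.

Let $M^*\le2\gamma\mu$ be the largest parameter used in any of the trees. Take the set $S$ from Lemma 2.4(i), a tree faithful to $S$, and a round clean for $S$. By (6.1), $\mu(S)\le\gamma_1\gamma M^*$. Therefore $M=2\gamma_0\gamma_1\gamma M^*$ satisfies $2\mu\le M\le C\mu$.

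*STEP 3. The windows.* Perform $k+1$ further rounds with this $M$. In each of them we produce a *candidate* for every $x\in E$.

For a trunk vertex the candidate is $W(x)$. For a twig attached at $v$, let $T''$ be the twig together with $v$, where $\Gamma(v,\cdot)$ is replaced by the constant set $W(v)$. A $\mu$-field on $E$ restricts to a $\mu$-selection of $T''$, so $M\ge2\mu(T'')$. The candidates on the twig are the windows which Proposition 4.3 gives for $T''$.

Every candidate for $x$ contains $G(x,M)$. We output the intersection of the candidates from all trees and rounds. It suffices to show that one of them is a $C$-window.

Let $S\ni x$ be given by Lemma 2.4(ii) with $t=\gamma_1\gamma$. Take a tree faithful to $S$ and a round clean for $S$. Put $G'=G_{T'}(x,\gamma M)$. Then
$$\Delta G'\subset\Delta G_S(x,\gamma_1\gamma M)\subset C\Delta G(x,M).\tag{6.2}$$
If $x$ is in the trunk, then $\Delta G_T(x,M)\subset2\Delta G'$ by (6.1), and we are done.

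Otherwise let $x$ lie in a twig attached at $v$, and let $g''$ be an $M$-selection of the corresponding tree $T''$. Both $g''(v)$ and $\bar g(v)$ lie in $W(v)$. Hence
$$g''(v)-\bar g(v)=\lambda_0\,(g^+(v)-g^-(v))$$
for some $M$-selections $g^\pm$ of $T$. Let $u^0$ and $u^\pm$ be the extensions of $\bar g$ and $(g^\pm+\bar g)/2$ given by (6.1). The mappings
$$\frac{g''+2\lambda_0u^-}{1+2\lambda_0}\qquad\text{and}\qquad\frac{u^0+2\lambda_0u^+}{1+2\lambda_0}$$
agree at $v$. Using the first on the twig and the second elsewhere, we obtain a $\gamma M$-selection of $T'$. Thus $g''(x)\in(1+2\lambda_0)G'-2\lambda_0G'$, and
$$\Delta G_{T''}(x,M)\subset(1+4\lambda_0)\Delta G'.$$
By (6.2), this candidate is a $C$-window of $G(x,M)$.

Nothing so far depends on the outcome of the sampling.

*STEP 4. The running time.* By Section 4, the computations on $T$ in one round cost $C\Lambda^c\#T$ in expectation. For operation 2 we use Theorem 2.2 with $Z=W(v)$ and the sets $H_y(M)$, together with Lemma 4.2. On individual twigs we may take $h=O(\log\Lambda)$. So the tests and candidates for all twigs cost $CN(\log\Lambda)^c\le CN\Lambda$.

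It remains to estimate $\#T$. Fix a trunk vertex $v$. By Lemma 4.1 and the polynomial bound for the number of sign patterns of polynomials [3], at most $N^C$ different families
$$\{y:\ \pi y=v,\ P\notin H_y(M)\}$$
of twigs arise as $(P,M)$ varies. A given family of more than $C'\Lambda^{c+1}$ twigs misses the initial sample with probability at most $e^{-C'\Lambda}$. If $C'$ is large enough, then with probability at least $1-1/N$ this happens for no family and no $v$.

In that event each point of $V(v)$ is responsible for at most $C'\Lambda^{c+1}$ violated twigs. By Lemma 5.1(c), the trunk and the twigs added in all rounds then contain at most $CN\Lambda^{-c}$ vertices. The initial sample contains at most $N\Lambda^{-c}$ vertices on average. So the expectation of $\#T$ is at most $CN\Lambda^{-c}+1$, and the proposition follows. ∎

## 7. The main theorems.

Let $M$ and $W(x)$ be given by Proposition 6.1. Thus $W(x)$ is a $\lambda$-window of $G(x,M)$, with $\lambda$ bounded.

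Given at most $k^\#$ points of $E$, take for each such point $x$ an $M$-field on $E$ passing through the centroid of $G(x,M)$, and average these fields. By (2.1) we obtain an $M$-field on $E$ such that
$$P_x+\varepsilon\,\Delta W(x)\subset G(x,M)\quad\text{at the given points},\qquad\varepsilon=\frac1{k^\#(D+1)\lambda}.\tag{7.1}$$

**7.1 Proof of Theorem 1.4.** Put
$$U(x)=\{P(x):P\in W(x)\},\qquad K'(x)=\{z\in U(x):z+\varepsilon\,\Delta U(x)\subset K(x)\}.$$
The sets $K'(x)$ are compact and simple. The field in (7.1) satisfies $P_x(x)\in K'(x)$ at the given points. By Theorem 1.2 and Lemma 2.3, problem (A) for the sets $K'(x)$ has a $C^m$ solution of norm at most $CM$.

Fix $\tau\le\varepsilon/4$ small enough for Theorem 1.3. By Lemma 2.1, find polytopes $\Pi(x)$ with
$$K'(x)\subset\Pi(x)\subset K'(x)+\tau\Delta K'(x),$$
and apply Theorem 1.3 to them. We obtain $F$ with $\|F\|\le CM$ and
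$$F(x)\in K'(x)+4\tau\,\Delta K'(x)\subset K'(x)+\varepsilon\,\Delta U(x)\subset K(x).$$
By Lemma 2.3(i), $M\le C\mu\le C\|\widetilde F\|$ for every solution $\widetilde F$. ∎

**7.2 Proof of Theorem 1.5.** We reduce (B) to a problem of type (A) on $O(N)$ points. For $x\in E$ and $y\in\mathbf R^n$ put
$$s_x(y)=\max_{P\in W(x)}|P(y)|,\qquad\omega_x(y)=M|y-x|^m,\qquad\varepsilon'=\frac{\varepsilon}{1+\varepsilon}.$$

*STEP 1.* We show that some $F_0\in C^{m-1,1}$ with $\|F_0\|\le CM$ equals $f$ on $E$ and satisfies
$$\varepsilon's_x(y)-C_1\omega_x(y)\le F_0(y)\le s_x(y)+C_1\omega_x(y)\tag{7.2}$$
for all $x\in E$ and $y\in\mathbf R^n$.

Let $P_x$ satisfy (7.1), and let $w=\max\{Q(y):Q\in\Delta W(x)\}$. Since $G(x,M)\subset\Gamma(x,M)$, we have $P_x(y)+\omega_x(y)\ge\varepsilon w$. Hence
$$s_x(y)\le|P_x(y)|+w\le(1+1/\varepsilon)\big(P_x(y)+2\omega_x(y)\big).$$
Extend the field by Lemma 2.3(ii). If $C_1$ is large enough, the extension satisfies the lower bound in (7.2) for the given points $x$, and the upper bound for all $x\in E$. At each $y$ the largest lower bound comes from a single $x$. So Theorem 1.2 applies and gives $F_0$.

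*STEP 2.* Let $Y_x\subset\mathbf R^n$, $x\in E$, be any finite sets. Require $F=f$ on $E$, and impose the bounds (7.2) for $y\in Y_x$. After merging repeated points, this is a problem of type (A) with intervals as constraints, and $F_0$ meets them all. By Lemma 2.3 and Theorem 1.4 we can compute a solution $F_1$ with $\|F_1\|\le CM$.

Consequently there is a constant $C_2$, *independent of the sets $Y_x$*, such that $J_xF_0\in A_x(\mathbf R^n)$ and $J_xF_1\in A_x(Y_x)$. Here $A_x(Y)$ is the compact convex set of all $P\in C_2MB(x,1)$ such that $P(x)=f(x)$ and
$$\varepsilon's_x(y)-C_2\omega_x(y)\le P(y)\le s_x(y)+C_2\omega_x(y)\qquad\text{for }y\in Y.$$

*STEP 3.* We show that there is a set $Y_x$ of bounded cardinality such that
$$A_x(Y_x)\subset\Gamma(x,3C_2M)+MB(x,\delta).\tag{7.3}$$

Let $A=A_x(\mathbf R^n)$. Every $Q\in\Delta A$ vanishes at $x$ and satisfies $|Q|\le s_x+2C_2\omega_x$. Therefore
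$$A+\varepsilon'\Delta A\subset\Gamma(x,3C_2M).$$
By Lemma 2.1 there is a polytope $\Pi$, given by a bounded number of inequalities $\xi_i\le\beta_i$, with $A\subset\Pi\subset A+\varepsilon'\Delta A$. Choose $\eta>0$ so small that the inequalities $\xi_i<\beta_i+\eta$ define a subset of $\Pi+MB(x,\delta)$.

For each $i$ the compact convex sets
$$A_x(\{y\})\cap\{\xi_i\ge\beta_i+\eta\},\qquad y\in\mathbf R^n,$$
have no common point. By Helly's theorem, some $D+1$ of them have no common point. The points $y$ so obtained, for all $i$, form the required set.

Inclusion (7.3) is a first order condition of bounded size on the tuple $Y_x$, with parameters $x,f(x),M,\delta$ and $W(x)$. So such a tuple can be found in $O(1)$ operations in the algebraic model.

*STEP 4.* With these sets $Y_x$, compute $F_1$ and its jets on $E$. This takes $CN\log N$ expected operations. By (7.3) we can choose
$$P_x\in\Gamma(x,3C_2M)\qquad\text{with}\qquad P_x-J_xF_1\in MB(x,\delta).$$
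The distances between points of $E$ are at least $\delta$, so $(P_x)$ is a $CM$-field on $E$. Lemma 2.3(iii) now computes a nonnegative $F\in C^m(\mathbf R^n)$ with $F=f$ on $E$ and $\|F\|\le CM$. As before, $M\le C\|\widetilde F\|$ for every solution $\widetilde F$. This completes the proof of Theorem 1.5. ∎
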